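\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\qn}[2]{\lVert #1\rVert_{Q^{#2}}}
\newcommand{\Cl}[1]{\mathcal C^{(#1)}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}

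\title[Inverse theorems beyond the third level]{Inverse theorems for quantum uniformity measures beyond the third level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $99\%$ inverse theorem for the fifth quantum uniformity measure in every odd prime local dimension. If a unitary has $Q^5$ measure $1-\varepsilon$, then it has fidelity $1-O(\varepsilon)$ with a gate in the fourth level of the Clifford hierarchy, uniformly in the number of qudits. Consequently, the fourth level is tolerantly testable with a constant number of queries. Such results were previously known only up to the third level, where the derivatives of a gate lie in a group. The proof rests on an exact rigidity theorem: a unitary that conjugates almost all Weyl operators into the third level belongs to the fourth level. We also prove the $99\%$ inverse theorem at every order, and in every prime local dimension, for generalized semi-Clifford unitaries.
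\end{abstract}

\maketitle

\section{Introduction}

The Clifford hierarchy $\Cl1\subseteq\Cl2\subseteq\cdots$ of Gottesman and Chuang~\cite{GC} organizes the gates that can be implemented by gate teleportation. Bu, Gu, and Jaffe~\cite{BGJ} showed that its $k$-th level consists of the unitaries whose quantum uniformity measure $\qn{\cdot}{k+1}$ equals $1$. These measures are norms exactly for the orders $2,3,4$, by~\cite{BGJ} and the work of \"Unal~\cite{Unal}.

To use the measures for testing, one needs a stable form of this characterization. Write $\tau$ for the normalized trace, and put
\[
  \cF_k(U):=\max_{V\in\Cl k}|\tau(V^*U)|^2 .
\]
The \emph{$99\%$ inverse problem} asks whether $\cF_k(U)$ is close to $1$ whenever $\qn{U}{k+1}$ is close to $1$, with bounds independent of the number of qudits. The case $k=1$ is elementary. Hinsche et al.~\cite{HBDEBH} treated $k=2$ for qubits. Bao, Bri\"et, Castro-Silva, van Dordrecht, and Helsen~\cite{BBCDH} settled $k\leq3$ in every prime local dimension, and asked about higher levels; see also~\cite{JU}. Their induction requires $\Cl{k-1}$ to be a group, which fails from $k=4$ on. We solve the case $k=4$ in odd local dimension.

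\begin{theorem}\label{thm:main}
For every odd prime local dimension $p$ there is a constant $K_p$ such that, for every $n\geq1$, every unitary $U$ on $(\C^p)^{\otimes n}$ satisfies
\[
  1-\cF_4(U)\leq K_p\bigl(1-\qn{U}{5}\bigr).
\]
\end{theorem}

The reverse inequality holds with another constant, so the linear dependence is optimal. The theorem has the following algorithmic consequence.

\begin{corollary}\label{cor:test}
For every odd prime $p$ there is a constant $K'_p$ with the following property. Given $\epsilon>0$, a quantum algorithm making $O(1/\epsilon)$ queries to $U$ and $U^*$ distinguishes $\cF_4(U)\geq1-\epsilon$ from $\cF_4(U)\leq1-K'_p\epsilon$ with probability at least $0.9$.
\end{corollary}

For comparison, a tester built on Low's learning algorithm~\cite{Low} uses a number of queries that grows polynomially with $n$.

Our second result holds at every order and includes qubits. A unitary is \emph{monomial} if it is the product of a permutation matrix and a diagonal matrix. It is \emph{generalized semi-Clifford}~\cite{ZCC} if it has the form $C_1MC_2$, where $M$ is monomial and $C_1,C_2$ are Clifford gates.

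\begin{theorem}\label{thm:gsc}
For every prime local dimension $p$ and every $k\geq1$ there is a constant $K_{p,k}$ such that, for every $n\geq1$, every generalized semi-Clifford unitary $U$ on $(\C^p)^{\otimes n}$ satisfies
\[
  1-\cF_k(U)\leq K_{p,k}\bigl(1-\qn{U}{k+1}\bigr).
\]
\end{theorem}

For diagonal $U$, this is the classical $99\%$ inverse theorem for the Gowers norms~\cite{AKKLR,ET}. Theorem~\ref{thm:gsc} extends it to arbitrary reversible classical circuits with phases.

Our proofs follow the inductive scheme of Eisner and Tao~\cite{ET}, as adapted in~\cite{BBCDH}. At the fourth level, this scheme can be pushed far enough to produce a nearby unitary that conjugates \emph{most} Weyl operators into $\Cl3$. Since $\Cl3$ is not closed under products, nothing follows formally about the remaining Weyl operators. The next theorem closes this gap and is the main step of the paper.

\begin{theorem}\label{thm:rigid}
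For every odd prime $p$ there is $\eta_p>0$ with the following property. Let $n\geq1$ and let $U$ be a unitary on $(\C^p)^{\otimes n}$. If $UW_hU^*\in\Cl3$ for at least a proportion $1-\eta_p$ of the Weyl operators $W_h$, then $U\in\Cl4$.
\end{theorem}

To prove it, we show that the operators $UW_hU^*$ are simultaneously monomial in a stabilizer basis. When $U\in\Cl4$, this is a theorem of Marcus, Subramanian, and Dall'Agnol~\cite{MSD}, extending the third-level result of Beigi and Shor~\cite{BS}. Their proof uses a finite $p$-group generated by \emph{all} the conjugates of the Pauli group under the $UW_hU^*$, and it does not tolerate exceptions. We use an extremal argument instead, together with a Wigner function on a nilpotent group of class two. The latter requires $p$ to be odd. We do not prove Theorem~\ref{thm:main} for general qubit unitaries, nor its analogue for general unitaries at orders six and above.

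The paper is organized as follows. Section~2 collects notation and separation properties of the hierarchy. In Section~3, we round approximate Weyl systems to exact ones. In Section~4, we study monomial gates and prove Theorem~\ref{thm:gsc}. Section~5 develops two consequences of the irreducibility of a Weyl system, which we use in Section~6 to construct the stabilizer basis. Finally, in Section~7, we prove Theorems~\ref{thm:rigid} and~\ref{thm:main} and Corollary~\ref{cor:test}.

\section{Preliminaries}

Let $p$ be prime and $\omega=e^{2\pi i/p}$. Unless stated otherwise, operators act on $(\C^p)^{\otimes n}$, with orthonormal basis $(e_x)_{x\in\F_p^n}$. No constant in this paper depends on $n$.

Put $\|X\|_2=\tau(X^*X)^{1/2}$. We identify the unit circle $\T$ with the scalar unitaries, and write $X\equiv Y$ if $X\in\T Y$. For unitaries $X,Y$, we write $[X,Y]=XYX^*Y^*$ and
\[
  d(X,Y):=\min_{\lambda\in\T}\|X-\lambda Y\|_2=\bigl(2-2|\tau(Y^*X)|\bigr)^{1/2}.
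\]
This pseudometric is invariant under left and right multiplication, and
\begin{equation}\label{eq:dist}
  1-|\tau(Y^*X)|^2\leq d(X,Y)^2\leq2\bigl(1-|\tau(Y^*X)|^2\bigr).
\end{equation}

\subsection{Weyl operators and the Clifford hierarchy}
Set $A:=\F_p^n\times\F_p^n$. For $a=(u,v)\in A$, the Weyl operator is $W_a\equiv\mathsf Z^u\mathsf X^v$, where $\mathsf X^ve_x=e_{x+v}$ and $\mathsf Z^ue_x=\omega^{u\cdot x}e_x$. The Weyl operators form an orthonormal basis of the space of operators, and
\[
  W_aW_b\equiv W_{a+b},\qquad [W_a,W_b]=\omega^{\sigma(a,b)},\qquad W_a^p\in\T,
\]
where $\sigma$ is the standard symplectic form. For a unitary $U$, we write
\[
  U_h:=UW_hU^*,\qquad h\in A.
\]
The $U_h$ satisfy the same relations and also form an orthonormal basis. Expanding in this basis gives
\begin{equation}\label{eq:twirl}
  \E_{h\in A}U_hXU_h^*=\tau(X)I
\end{equation}
for every operator $X$.

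The first level of the hierarchy is the Pauli group $\Cl1=\cP:=\{\lambda W_a:\lambda\in\T,\ a\in A\}$. For $k\geq2$, a unitary $U$ belongs to $\Cl k$ if $U_h\in\Cl{k-1}$ for all $h$. In particular, $\Cl2$ is the Clifford group.

\subsection{Quantum uniformity measures}
Put $\alpha_h(X)=W_hXW_h^*$ and $\partial_hX=\alpha_h(X)X^*$. The measures are defined by
\[
  \qn{X}{k}^{2^k}=\E_{h_1,\ldots,h_k\in A}\tau(\partial_{h_k}\cdots\partial_{h_1}X).
\]
For a unitary $U$ and $k\geq0$, define the \emph{defect} $\varepsilon_k(U):=1-\qn{U}{k+1}^{2^{k+1}}$. By~\cite[Propositions~26 and~39]{BGJ},
\begin{align}
  1-\varepsilon_k(U)&=\E_{h_1,\ldots,h_k\in A}|\tau(\partial_{h_k}\cdots\partial_{h_1}U)|^2,\label{eq:positive}\\
  1-\varepsilon_1(U)&=\sum_{a\in A}|\tau(W_a^*U)|^4\leq\max_{a\in A}|\tau(W_a^*U)|^2.\label{eq:q2}
\end{align}
By~\cite[Theorem~5]{BGJ}, for $k\geq1$,
\begin{equation}\label{eq:member}
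  U\in\Cl k\iff\partial_{h_{k+1}}\cdots\partial_{h_1}U=I\quad\text{for all }h_1,\ldots,h_{k+1}\in A.
\end{equation}
Since $\varepsilon_k(U)\leq2^{k+1}(1-\qn{U}{k+1})$, it suffices in Theorems~\ref{thm:main} and~\ref{thm:gsc} to bound the squared distance from $U$ to $\Cl k$ by a multiple of $\varepsilon_k(U)$.

\begin{observation}\label{obs:invariance}
Let $k\geq2$. Then
\begin{equation}\label{eq:recursion}
  \varepsilon_k(U)=\E_{h\in A}\varepsilon_{k-1}(U_h),
\end{equation}
and both $\varepsilon_k$ and $\Cl k$ are invariant under left and right multiplication by Clifford gates.
\end{observation}

\begin{proof}
Conjugation by a Clifford gate permutes the maps $\alpha_h$, so it preserves every $\varepsilon_j$ and every $\Cl j$. For $j\geq1$, equation~\eqref{eq:positive} gives $\varepsilon_j(U)=\E_h\varepsilon_{j-1}(\partial_hU)$. If $P\in\cP$, then $\partial_h(PU)\equiv P(\partial_hU)P^*$, and hence $\varepsilon_j(PU)=\varepsilon_j(U)$. Now \eqref{eq:recursion} follows from $\partial_hU\equiv W_hU_{-h}$. Multiplying $U$ on the right by a Clifford gate permutes the $U_h$ up to phases. This proves right invariance, and left invariance follows from $CU=C(UC)C^*$.
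\end{proof}

\subsection{Separation}
Put $\gamma:=|1-\omega|$, so that distinct $p$-th roots of unity are at distance at least $\gamma$. Define $c_1:=1$ and $c_k:=\frac12\min\{c_{k-1},\gamma\}$. Part~(i) of the next lemma is a standard separation property; compare~\cite{Low,BBCDH}. Part~(iii) shows that it persists for products of two third-level gates.

\begin{lemma}\label{lem:sep}
The following statements hold.
\begin{enumerate}
\item[(i)] If $V,V'\in\Cl k$ and $d(V,V')<c_k$, then $V\equiv V'$.
\item[(ii)] If $V\in\Cl3$, $C,C'\in\Cl2$, and $d(VCV^*,C')<c_3$, then $VCV^*\equiv C'$.
\item[(iii)] If $V,V',V''\in\Cl3$ and $d(VV',V'')<c_4$, then $VV'\equiv V''$.
\end{enumerate}
\end{lemma}

\begin{proof}
For unitaries $X,Y$, we have $\|X_h-Y_h\|_2\leq2d(X,Y)$. We first claim that
\begin{equation}\label{eq:lift}
  d(X,Y)<\gamma/2\ \text{ and }\ X_h\equiv Y_h\text{ for all }h\quad\Longrightarrow\quad X\equiv Y.
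\end{equation}
Indeed, if $X_h=\lambda Y_h$, then $\lambda^p=1$ and $|\lambda-1|<\gamma$, so $\lambda=1$. Thus $Y^*X$ commutes with every Weyl operator and is scalar.

Part~(i) holds for $k=1$ by orthogonality, and follows for $k\geq2$ by induction and~\eqref{eq:lift}. For~(ii), apply~(i) to $VC$ and $C'V$, which lie in $\Cl3$ by Observation~\ref{obs:invariance}. For~(iii), note that $(VV')_h=VV'_hV^*$ is at distance less than $c_3$ from $V''_h$, and that $V'_h,V''_h\in\Cl2$. By~(ii), we have $(VV')_h\equiv V''_h$ for every $h$, and \eqref{eq:lift} applies.
\end{proof}

\section{Rounding to an exact Weyl system}

In this section we isolate the inductive step common to Theorems~\ref{thm:main} and~\ref{thm:gsc}. It is a variant of the argument in~\cite{BBCDH}, combined with the usual self-correction of a partially defined homomorphism.

\begin{proposition}\label{prop:round}
Let $0<\delta<\gamma/8$, and let $U$ and $(R_h)_{h\in A}$ be unitaries. Put
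\[
  \rho:=\E_{h\in A}d(U_h,R_h)^2,\qquad
  G:=\{h:\ d(U_h,R_h)\leq\delta\text{ and }d(U_{-h},R_{-h})\leq\delta\}.
\]
Then $A\setminus G$ has density at most $2\rho/\delta^2$. Suppose that $12\rho<\delta^2$ and that
\begin{equation}\label{eq:triple}
  R_hR_{h'}\equiv R_{h+h'}\quad\text{whenever }h,h',h+h'\in G.
\end{equation}
Then there is a unitary $V$ such that
\begin{enumerate}
\item[(a)] $V_h\equiv R_h$ for every $h\in G$;
\item[(b)] for every $h\in A$, there are $a,b\in G$ with $a+b=h$ and $V_h\equiv R_aR_b$;
\item[(c)] $d(U,V)^2\leq(2+4\delta^{-2})\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
The density bound is Markov's inequality. Under the hypothesis, $A\setminus G$ has density less than $1/6$.

Call $a$ \emph{admissible} for $h$ if $a,h-a\in G$. If $a,b$ are admissible for $h$ and $a-b\in G$, then
\[
  R_aR_{h-a}\equiv R_bR_{a-b}R_{h-a}\equiv R_bR_{h-b}.
\]
For any two admissible $a,b$, there is an admissible $b'$ with $a-b',b-b'\in G$. Hence $\widetilde R_h:\equiv R_aR_{h-a}$ is well defined up to phase, and it agrees with $R_h$ on $G$. Given $h,h'$, choose $a,b$ such that $a,h-a,b,h'-b,a+b,h+b$ all lie in $G$. Then
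\[
  \widetilde R_h\widetilde R_{h'}\equiv R_{h-a}R_aR_bR_{h'-b}\equiv R_{h+b}R_{h'-b}\equiv\widetilde R_{h+h'}.
\]

It follows that $[\widetilde R_h,\widetilde R_{h'}]$ is a $p$-th root of unity. Since $d(\widetilde R_h,U_h)\leq2\delta$ for all $h$, this root is within $8\delta<\gamma$ of $\omega^{\sigma(h,h')}$, and so equals it. By the finite Stone--von Neumann theorem, there is a unitary $V$ with $V_h\equiv\widetilde R_h$ for all $h$. This gives (a) and~(b).

Since $\tau(V_h^*U_h)=\tau(\partial_{-h}(V^*U))$, equations~\eqref{eq:positive} and~\eqref{eq:q2} yield $a\in A$ with
\[
  |\tau(W_a^*V^*U)|^2\geq\E_{h\in A}|\tau(V_h^*U_h)|^2\geq1-\rho-2\rho/\delta^2.
\]
Replacing $V$ by $VW_a$ preserves (a) and~(b), and gives (c) by~\eqref{eq:dist}.
\end{proof}

\section{Generalized semi-Clifford unitaries}

In this section we prove Theorem~\ref{thm:gsc}. The main ingredient is that a monomial Weyl system depends polynomially on a suitably chosen parameter.

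\subsection{Polynomial monomial gates}
A map between abelian groups has \emph{degree at most $m$} if all its $(m+1)$-fold differences vanish. We use the following standard facts~\cite{AM,Leibman,TZ}.
\begin{enumerate}
\item[(P1)] A composition of maps of degrees at most $m$ and $m'$ has degree at most $mm'$. For maps into a ring, the degree of a product is at most the sum of the degrees.
\item[(P2)] A map of two variables that has degree at most $m$ in each variable separately has degree at most $2m$.
\item[(P3)] A nonzero map of degree at most $m$ on a finite abelian group is nonzero on at least a proportion $2^{-m}$ of the points.
\item[(P4)] If $\phi:\F_p^n\to\T$ has degree at most $m$, then $(\phi/\phi(0))^{p^m}=1$.
\end{enumerate}

A monomial unitary has the form $Ve_x=\phi(x)e_{\pi(x)}$. We call $\pi$ its \emph{permutation part}. For $m\geq1$, let $\cM_m$ be the set of monomial unitaries for which $\phi$, $\pi$, and $\pi^{-1}$ have degree at most $m$. Then $\cP\subseteq\cM_1$. By~(P1), products of two elements of $\cM_m$, and adjoints of elements of $\cM_m$, lie in $\cM_{m^2}$.

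\begin{lemma}\label{lem:monosep}
There is $c(p,m)>0$ such that every $V\in\cM_m$ with $d(V,I)<c(p,m)$ is scalar.
\end{lemma}

\begin{proof}
If $\pi$ is not the identity, then $|\tau(V)|\leq1-2^{-m}$ by~(P3). Suppose that $\pi$ is the identity and $\phi$ is not constant. By~(P3), we have $\phi(x)\neq\phi(y)$ for at least a proportion $2^{-m}$ of the pairs. Then~(P4) gives
\[
  1-|\tau(V)|^2=\tfrac12\E_{x,y}|\phi(x)-\phi(y)|^2\geq2^{-m-1}\bigl|1-e^{2\pi i/p^m}\bigr|^2.\qedhere
\]
\end{proof}

Define $m_1:=1$ and $m_k:=km_{k-1}+1$.

\begin{lemma}\label{lem:monopoly}
Let $V\in\Cl k$ be monomial with permutation part $\pi$. Then $\pi^{-1}$ has degree at most $k$. If $\pi$ also has degree at most $k$, then $V\in\cM_{m_k}$. In particular, this holds if $V^*\in\Cl k$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear, so let $k\geq2$. By~\eqref{eq:member}, the diagonal of a diagonal gate in $\Cl j$ has degree at most $j$. The gate $V\mathsf Z^uV^*\in\Cl{k-1}$ has diagonal $y\mapsto\omega^{u\cdot\pi^{-1}(y)}$. This proves the first assertion.

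Suppose that $\pi$ has degree at most $k$, and let $v\in\F_p^n$. The monomial gate $V'=V\mathsf X^vV^*$ and its adjoint both lie in $\Cl{k-1}$. By induction, $V'\in\cM_{m_{k-1}}$. Moreover,
\[
  V'e_{\pi(x)}=\phi(x+v)\overline{\phi(x)}\,e_{\pi(x+v)}.
\]
By~(P1), the map $x\mapsto\phi(x+v)\overline{\phi(x)}$ has degree at most $km_{k-1}$. Hence $\phi$ has degree at most $m_k$.
\end{proof}

\subsection{From most directions to all directions}
The next proof parametrizes a transitive abelian action by the orbit of a base point. The same device underlies the correspondence between regular abelian affine groups and radical rings~\cite{CDS}.

\begin{proposition}\label{prop:mono}
For all $k\geq2$ and $m\geq1$ there is $\eta(p,k,m)>0$ with the following property. Suppose that $U_h\in\cM_m$ for every $h\in A$, and that $U_h\in\Cl{k-1}$ for at least a proportion $1-\eta(p,k,m)$ of the $h$. Then $U\in\Cl k$.
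\end{proposition}

\begin{proof}
Let $\widehat U_h\equiv U_h$ be normalized so that $\widehat U_he_x=\phi_h(x)e_{\pi_h(x)}$ with $\phi_h(0)=1$. The map $h\mapsto\pi_h$ is an action of $A$ on $\F_p^n$. It is transitive, because the $U_h$ span all operators. Its kernel $B$ is therefore the stabilizer of $0$ and has size $p^n$. The operators $U_b$, $b\in B$, are diagonal and hence commute, so $B$ is Lagrangian.

Choose a Lagrangian complement $H$ of $B$. For $x\in\F_p^n$, let $t(x)$ be the unique element of $H$ with $\pi_{t(x)}(0)=x$. Then
\[
  z=(y,b)\longmapsto h(z):=t(y)+b
\]
is a bijection from $\F_p^n\times B$ to $A$, and $\pi_{h(z)}(0)=y$. Apply the relation $\widehat U_h\widehat U_t=\omega^{\sigma(h,t)}\widehat U_t\widehat U_h$ to $e_0$, with $h=h(z)$ and $t=t(x)$. Since $H$ is isotropic, we obtain
\[
  \pi_{h(z)}(x)=\pi_{t(x)}(y),\qquad
  \phi_{h(z)}(x)=\omega^{\sigma(b,t(x))}\phi_{t(x)}(y).
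\]
The left sides have degree at most $m$ in $x$, and the right sides have degree at most $m$ in $z$. By~(P2), both maps have degree at most $2m$ in $(z,x)$.

Identify $\F_p^n\times B$ linearly with $\F_p^{2n}$, and consider the monomial unitary
\[
  \mathbf U:=\sum_z e_ze_z^*\otimes\widehat U_{h(z)}
\]
on $3n$ qudits. Its permutation part has order dividing $p$, so~(P1) gives $\mathbf U\in\cM_{(2m)^p}$.

Fix $h_1,\ldots,h_k\in A$, and apply $\partial_{h_k}\cdots\partial_{h_1}$ to $\mathbf U$, with the Weyl operators acting on the last $n$ qudits. The result $\mathbf V$ lies in $\cM_{m'}$, where $m'$ depends only on $p,k,m$. It is block diagonal, with blocks $\partial_{h_k}\cdots\partial_{h_1}U_{h(z)}$. By~\eqref{eq:member}, all but a proportion $\eta=\eta(p,k,m)$ of these blocks equal $I$. Thus $\|\mathbf V-I\|_2\leq2\sqrt\eta$. If $\eta$ is small enough, then $\mathbf V$ is scalar by Lemma~\ref{lem:monosep}, and so every block equals $I$. By~\eqref{eq:member} again, $U_h\in\Cl{k-1}$ for every $h$.
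\end{proof}

\subsection{Proof of Theorem~\ref{thm:gsc}}

\begin{proof}[Proof of Theorem~\ref{thm:gsc}]
The case $k=1$ is~\eqref{eq:q2}. For $k\geq2$, Observation~\ref{obs:invariance} allows us to assume that $U$ is monomial. We prove by induction on $k\geq1$ that, for every monomial $U$, there is a \emph{monomial} $V\in\Cl k$ with
\[
  d(U,V)^2\leq L_k\,\varepsilon_k(U),
\]
where $L_k$ depends only on $p$ and $k$. For $k=1$, this follows from~\eqref{eq:dist} and~\eqref{eq:q2}.

Let $k\geq2$ and $m=m_{k-1}$. Fix $\delta>0$, sufficiently small in terms of $p$ and $k$. We may assume that $\varepsilon_k(U)$ is sufficiently small in terms of $p,k,\delta$, since otherwise $V=I$ works after increasing $L_k$. Each $U_h$ is monomial. By induction and~\eqref{eq:recursion}, there are monomial gates $R_h\in\Cl{k-1}$ with
\[
  \rho=\E_{h\in A}d(U_h,R_h)^2\leq L_{k-1}\varepsilon_k(U).
\]
Define $G$ as in Proposition~\ref{prop:round}, and let $\pi_h$ be the permutation part of $R_h$.

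Let $h\in G$. Then $d(R_hR_{-h},I)\leq2\delta$, so $\pi_{-h}^{-1}\pi_h^{-1}$ fixes at least a proportion $1-2\delta^2$ of the points. By Lemma~\ref{lem:monopoly} and~(P1), this permutation has degree at most $k^2$, so it is the identity by~(P3). Thus $\pi_h=\pi_{-h}^{-1}$ has degree at most $k-1$, and Lemma~\ref{lem:monopoly} gives $R_h\in\cM_m$.

If $h,h',h+h'\in G$, then $R_{h+h'}^*R_hR_{h'}$ lies in $\cM_{m^4}$ and is within $3\delta$ of $I$. By Lemma~\ref{lem:monosep}, condition~\eqref{eq:triple} holds. Let $V$ be given by Proposition~\ref{prop:round}. By~(b), every $V_h$ lies in $\cM_{m^2}$. By~(a) and Proposition~\ref{prop:mono}, we have $V\in\Cl k$, and~(c) is the required estimate.

It remains to show that $V$ is monomial. For $h=(u,0)$, the gate $U_h$ is diagonal, and $d(U_h,V_h)\leq2\delta$ by~(b). The permutation part of $V_h$ therefore fixes at least a proportion $1-2\delta^2$ of the points, and is the identity by~(P3). Hence $V$ normalizes the algebra of diagonal matrices, which means that it is monomial.
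\end{proof}

\section{Two consequences of irreducibility}

To prepare for Theorem~\ref{thm:rigid}, fix a unitary $U$ and put
\[
  \beta_h(X):=U_hXU_h^*.
\]
Then $\beta$ is an action of $A$, and $\E_h\beta_h(X)=\tau(X)I$ by~\eqref{eq:twirl}.

\subsection{An identity for commutators}

\begin{lemma}\label{lem:identity}
For all operators $X,Y$,
\[
  \E_{t\in A}\|\beta_t(Y)X-X\beta_t(Y)\|_2^2
  =\sum_{b\in A}|\tau(U_b^*X)|^2\,\|\beta_b(Y)-Y\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $X=\sum_bx_bU_b$. Then
\[
  \beta_{-t}\bigl(\beta_t(Y)X-X\beta_t(Y)\bigr)=\sum_{b\in A}x_b\,\omega^{-\sigma(t,b)}(YU_b-U_bY).
\]
Take squared norms and average over $t$, using the orthogonality of characters.
\end{proof}

\subsection{Wigner functionals}
In this subsection, $p$ is odd and $r:=(p-1)/2$. Let $E$ be a $\beta$-invariant group of unitaries. Assume that $E$ is generated by $\T$ and finitely many elements with scalar $p$-th powers, and that all commutators are central in $E$.

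The commutator is then multiplicative in each variable, and $[X,Y]^p=I$ for all $X,Y\in E$. Following Baer~\cite{Baer}, define
\[
  X\star Y:=XY[X,Y]^r .
\]
This law is commutative because $2r+1=p$, and associative because the commutator is bimultiplicative. The powers of an element are the same for both laws. Since $\star$ is given by a group word, every subgroup of $E$ is closed under it, and it commutes with every unitary conjugation. Moreover, $(XY)^p=X^pY^p$. Thus $(E,\star)$ is a compact abelian group, and $(E,\star)/\T$ is a finite-dimensional vector space over $\F_p$.

For $E=\cP$, the functionals in the next lemma are given by the phase-point operators of the discrete Wigner function~\cite{Gross}. In general, the lemma is a form of the orbit method for groups of class two.

\begin{lemma}\label{lem:wigner}
There is a linear functional $\xi$ on the span of $E$, with $\xi(I)=1$, whose restriction to $(E,\star)$ is a character. For $X\in E$, define $F_X(h):=\xi(\beta_h(X))$. Then, for $X,Y\in E$ and $t\in A$,
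\begin{gather}
  F_{X\star Y}=F_XF_Y,\qquad F_{\beta_t(X)}(h)=F_X(h+t),\label{eq:F1}\\
  \E_hF_X(h)=\tau(X),\qquad\E_h|F_X(h)-F_Y(h)|^2=\|X-Y\|_2^2.\label{eq:F2}
\end{gather}
\end{lemma}

\begin{proof}
Let $X,Y\in E$ and $z=[X,Y^*]$. Conjugation by $X$ sends $XY^*z^j$ to $XY^*z^{j+1}$. Hence the trace of $XY^*z^j$ does not depend on $j$, and
\begin{equation}\label{eq:posdef}
  \tau(X\star Y^*)=\tau(XY^*).
\end{equation}
Thus $\tau$ is a positive definite function on $(E,\star)$. Since $\tau(\lambda X)=\lambda\tau(X)$, Bochner's theorem gives $\tau=\sum_\chi w_\chi\chi$ with $w_\chi\geq0$. Here $\chi$ ranges over the finitely many characters that restrict to the identity map on $\T$. For $X_i\in E$ and $a_i\in\C$, equation~\eqref{eq:posdef} gives
\[
  \Bigl\|\sum_ia_iX_i\Bigr\|_2^2=\sum_\chi w_\chi\Bigl|\sum_ia_i\chi(X_i)\Bigr|^2 .
\]
Any $\chi$ with $w_\chi>0$ therefore respects all linear relations among the elements of $E$, and extends to a linear functional $\xi$.

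The identities~\eqref{eq:F1} are immediate. By linearity, $\E_hF_X(h)=\xi(\E_h\beta_h(X))=\tau(X)$. Applying this to $X\star Y^*$ and using~\eqref{eq:posdef} gives $\E_hF_X(h)\overline{F_Y(h)}=\tau(XY^*)$, which proves~\eqref{eq:F2}.
\end{proof}

\begin{observation}\label{obs:dual}
Let $\T\subseteq E'\leq E$ and $T\subseteq A$. Suppose that $I$ is the only $X\in E'$ with $F_X=1$ on $T$. Then every continuous character of $(E',\star)$ has the form
\[
  X\longmapsto\prod_iF_X(t_i)^{n_i},\qquad t_i\in T,\quad n_i\in\mathbb Z.
\]
Indeed, these characters form a subgroup of the discrete dual group, and this subgroup has trivial annihilator.
\end{observation}

\section{An invariant stabilizer basis}

Throughout this section, $p$ is odd. A \emph{Pauli algebra} is the span of $\{W_a:a\in L\}$ for an isotropic subspace $L\leq A$. It is commutative, and its commutant is the span of $\{W_a:a\in L^\perp\}$. Put
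\[
  c:=c_4,\qquad\eta:=\min\{c^4/1000,\ 2^{-2p-1}\}.
\]

\begin{proposition}\label{prop:basis}
Let $U$ be a unitary for which
\[
  G:=\{h\in A:\ U_h\in\Cl3\text{ and }U_{-h}\in\Cl3\}
\]
has density at least $1-\eta$. Then there is a Pauli algebra of dimension $p^n$ that is normalized by every $U_h$.
\end{proposition}

We fix such a $U$. The proof takes a maximal invariant Pauli algebra and considers a Pauli operator that lies, modulo this algebra, in as many conjugates $U_h\cP U_h^*$ as possible. We show that it lies in all of them, which allows us to enlarge the algebra.

\subsection{Conjugates of the Pauli group}
Put
\[
  \cP_h:=\beta_h(\cP),\qquad\cK_h:=\beta_h(\Cl2),\qquad\cS:=\bigcup_{h\in A}\cP_h .
\]
Thus $\cK_h$ is the normalizer of $\cP_h$, and every element of $\cS$ has scalar $p$-th power. The definition of $G$ gives
\begin{equation}\label{eq:adjacent}
  \cP_h\subseteq\cK_u\quad\text{and}\quad\cP_u\subseteq\cK_h\qquad\text{whenever }h-u\in G.
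\end{equation}
In particular, any three of the groups $\cP_h$ lie in a common $\cK_u$. By Lemma~\ref{lem:sep}(i), a word in three elements of $\cS$ is therefore either scalar or at distance at least $c$ from $I$.

\begin{lemma}\label{lem:commute}
Let $Y,Z,Z'\in\cS$ and $X=[Z,Z']$. If $\beta_t(Y)$ commutes with $X$ for all but a proportion $40\eta$ of the $t\in A$, then $Y$ commutes with $X$.
\end{lemma}

\begin{proof}
Suppose that $\|\beta_b(Y)-Y\|_2<c$. Then $\beta_b(Y)Y^*$ is scalar. It is a $p$-th root of unity because $Y^p$ is scalar, and so it equals $1$ because $c<\gamma$. Hence $\|\beta_b(Y)-Y\|_2\geq c$ for every $b$ outside $B:=\{b:\beta_b(Y)=Y\}$.

Let $X':=\sum_{b\in B}\tau(U_b^*X)U_b$, which commutes with $Y$. Lemma~\ref{lem:identity} gives $c^2\|X-X'\|_2^2\leq160\eta$. Therefore
\[
  \|[Y,X]-I\|_2=\|YX-XY\|_2\leq2\|X-X'\|_2\leq\frac{\sqrt{640\eta}}{c}<c .
\]
As before, $[Y,X]$ is scalar, is a $p$-th root of unity, and hence equals $1$.
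\end{proof}

\subsection{The extremal problem}
Let $\cD$ be a maximal $\beta$-invariant Pauli algebra. One exists, since the scalars form an invariant Pauli algebra. For the rest of the section, we suppose for contradiction that $\dim\cD<p^n$.

Let $\cD'$ be the commutant of $\cD$, and let $\cT$ be the unitary group of $\cD$. Both $\cD$ and $\cD'$ are normalized by $\cP$ and are $\beta$-invariant, so they are normalized by every $\cP_h$. Define
\[
  \cQ_h:=\cT\cdot(\cP_h\cap\cD')=\beta_h(\cQ_0).
\]
Since $\cT$ is central in $\cD'$, this is a group whose commutators are scalars. By~\eqref{eq:adjacent},
\begin{equation}\label{eq:normal}
  \cP_u\text{ normalizes }\cQ_s\qquad\text{whenever }s-u\in G.
\end{equation}

\begin{lemma}\label{lem:recognize}
If $Y\in\cD'$ is unitary and $[Q,Y]\in\cT$ for all $Q\in\cP_u$, then $Y\in\cQ_u$.
\end{lemma}

\begin{proof}
Applying $\beta_{-u}$, we may assume that $u=0$. Choose $W_a\in\cD'$ such that $Y'=W_a^*Y$ has nonzero trace. Then $\alpha_h(Y')\in\cT Y'$ for every $h$. Averaging over $h$ gives $\tau(Y')I=DY'$ for some $D\in\cD$. Hence $Y'\in\cT$.
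\end{proof}

For a unitary $Y\in\cD'$, define
\[
  S(Y):=\{s\in A:Y\in\cQ_s\},\qquad\mu(Y):=|S(Y)|/|A| .
\]
Note that $S(\beta_t(Y))=S(Y)+t$. Let $\mu_*$ be the maximum of $\mu(Y)$ over the unitaries $Y\in\cD'\setminus\cT$. Some Weyl operator lies in $\cD'\setminus\cD$, so $\mu_*>0$. By definition,
\begin{equation}\label{eq:max}
  \mu(Y)>\mu_*\quad\Longrightarrow\quad Y\in\cT .
\end{equation}
For $j=0,1,2$, put
\[
  \cY_j:=\{Y\in\cS\cap\cD':\ \mu(Y)\geq(9/10)^j\mu_*\},
\]
and let $E_j$ be the group generated by $\cY_j$. The groups $\T\subseteq E_0\subseteq E_1\subseteq E_2$ are $\beta$-invariant.

We will use the following instance of Markov's inequality.

\begin{observation}\label{obs:markov}
Let $S\subseteq A$. For all but a proportion $10\eta$ of the $t\in A$, at least nine tenths of the elements of $S+t$ lie in $G$.
\end{observation}

\begin{lemma}\label{lem:classtwo}
All commutators are central in $E_2$.
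\end{lemma}

\begin{proof}
Let $Y,Z\in\cY_2$, say $Y\in\cP_h$ and $Z\in\cP_u$. We claim that $X_t:=[\beta_t(Y),Z]$ lies in $\cT$ for all but a proportion $20\eta$ of the $t$.

If $S(Y)+t$ meets $S(Z)$, then both operators lie in a common $\cQ_s$, and $X_t$ is scalar. Suppose that these two sets are disjoint. By~\eqref{eq:normal}, the set $S(X_t)$ contains
\[
  \{s\in S(Y)+t:\ s-u\in G\}\quad\text{and}\quad\{s\in S(Z):\ s-h-t\in G\}.
\]
By Observation~\ref{obs:markov}, apart from a proportion $20\eta$ of the $t$, these sets have density at least $\frac9{10}\mu(Y)$ and $\frac9{10}\mu(Z)$ respectively. Then
\[
  \mu(X_t)\geq2(9/10)^3\mu_*>\mu_*,
\]
and the claim follows from~\eqref{eq:max}.

Now let $Y,Z,Z'\in\cY_2$. For all but a proportion $40\eta$ of the $t$, conjugation by $\beta_t(Y)$ multiplies each of $Z$ and $Z'$ by an element of $\cT$. Since $\cT$ is central in $\cD'$, this conjugation fixes $[Z,Z']$. By Lemma~\ref{lem:commute}, $Y$ commutes with $[Z,Z']$. Thus commutators of generators are central, which proves the lemma.
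\end{proof}

We may now apply Lemma~\ref{lem:wigner} to $E=E_2$. We fix the law $\star$, the functional $\xi$, and the functions $F_X$ accordingly.

\subsection{The action of the Pauli group}
The next proof exchanges the two variables in $F_Y(t+t')$, as in the testing of tensor product codes.

\begin{lemma}\label{lem:clifford}
For $j=0,1$, we have $E_j\subseteq\Cl2$, and $\alpha_v(E_j)\subseteq E_{j+1}$ for every $v\in A$.
\end{lemma}

\begin{proof}
Call $Y\in\cY_j$ \emph{regular} if $Y\in\cP_h$ for some $h\in G$ and at least nine tenths of $S(Y)$ lie in $G$. A regular $Y$ is a Clifford gate by~\eqref{eq:adjacent}, so $[W_v,Y]\in\cP\cap\cD'$. By~\eqref{eq:normal}, the set $S([W_v,Y])$ contains $S(Y)\cap G$. Hence $[W_v,Y]\in\cY_{j+1}$, and
\[
  \alpha_v(Y)=[W_v,Y]\,Y\in E_{j+1}.
\]
It therefore suffices to show that the group $E'\subseteq\Cl2$ generated by $\T$ and the regular elements contains $\cY_j$.

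Let $Y\in\cY_j$, and let $T$ be the set of $t$ for which $\beta_t(Y)$ is regular. By Observation~\ref{obs:markov}, $T$ has density at least $1-11\eta$. If $X\in E'$ and $F_X=1$ on $T$, then $\|X-I\|_2^2\leq44\eta<c^2$ by~\eqref{eq:F2}. Such an $X$ is scalar by Lemma~\ref{lem:sep}(i), and so $X=I$. By Observation~\ref{obs:dual}, there are $t_i\in T$ and $n_i\in\mathbb Z$ such that
\[
  F_X(0)=\prod_iF_X(t_i)^{n_i}\qquad\text{for all }X\in E'.
\]
Let $C\in E'$ be the $\star$-product of the elements $\beta_{t_i}(Y)^{n_i}$. For $t\in T$, we take $X=\beta_t(Y)$ and use~\eqref{eq:F1} to obtain
\[
  F_Y(t)=\prod_iF_Y(t+t_i)^{n_i}=F_C(t).
\]
Thus $\|Y-C\|_2^2\leq44\eta<c^2$ by~\eqref{eq:F2}.

Finally, let $Y\in\cP_h$, and choose $u\in G$ with $h-u\in G$. By~\eqref{eq:adjacent}, we have $Y=U_uC'U_u^*$ with $C'\in\Cl2$, and $U_u\in\Cl3$. Lemma~\ref{lem:sep}(ii) gives $Y\equiv C$, so $Y\in E'$.
\end{proof}

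\subsection{A quadratic parametrization}
For $j=0,1$, let $\overline E_j$ be the $\F_p$-vector space $(E_j,\star)/\T$. Write $\overline X$ for the class of $X$. Let $B_u$ be the linear operator on $\overline E_1$ induced by $\beta_u$. We have no bound on the degree of $u\mapsto B_u$. However, its distribution can be described by comparing $\beta$ with $\alpha$.

\begin{lemma}\label{lem:quadratic}
There is a map $v\mapsto M_v$ from $A$ to $\operatorname{End}(\overline E_1)$, of degree at most $2$, such that $M_v$ for uniform $v\in A$ has the same distribution as $B_u$ for uniform $u\in A$.
\end{lemma}

\begin{proof}
For $X\in E_1$, put $H_X(v):=\xi(\alpha_v(X))$. This is defined by Lemma~\ref{lem:clifford}. By~\eqref{eq:twirl} and the linearity of $\xi$, we have $\E_vH_X(v)=\tau(X)$. Hence the two random characters
\[
  X\longmapsto F_X(u)\qquad\text{and}\qquad X\longmapsto H_X(v)
\]
of $(E_1,\star)$ have the same expectation. Since distinct characters are linearly independent, they have the same distribution.

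We next show that $H_X$ has degree at most $2$. Since $X$ is a Clifford gate, $P:=\alpha_v(X)X^*$ lies in $\cP$. Hence so does
\[
  P':=\alpha_v(X)\star X^*=P\,[P,X^*]^r .
\]
If $P'\equiv W_a$, then for every $w\in A$,
\[
  H_X(w+v)\overline{H_X(w)}=\xi(\alpha_w(P'))=\omega^{\sigma(w,a)}\xi(P').
\]
This has degree at most $1$ in $w$, as required.

Finally, let $\ell$ be a linear form on $\overline E_1$. By~\eqref{eq:F2}, Observation~\ref{obs:dual} applies with $E'=E_1$ and $T=A$. It gives $t_i$ and $n_i$ with $\omega^{\ell(\overline X)}=\prod_iF_X(t_i)^{n_i}$ for all $X\in E_1$. By~\eqref{eq:F1},
\[
  \omega^{\ell(B_u\overline X)}=\prod_iF_X(u+t_i)^{n_i}=F_{X'}(u),
\]
where $X'\in E_1$ is the $\star$-product of the elements $\beta_{t_i}(X)^{n_i}$. Thus, in a basis of $\overline E_1$, there are elements $X_{ab}\in E_1$ with $\omega^{(B_u)_{ab}}=F_{X_{ab}}(u)$ for all $u$. The families $(F_{X_{ab}}(u))_{a,b}$ and $(H_{X_{ab}}(v))_{a,b}$ have the same distribution. We may therefore define $M_v$ by $\omega^{(M_v)_{ab}}=H_{X_{ab}}(v)$, and this map has the stated properties.
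\end{proof}

We can now remove the restriction $s-u\in G$ from~\eqref{eq:normal} for the elements of $E_0$.

\begin{lemma}\label{lem:exact}
Let $Y\in E_0$ and $s\in S(Y)$. Then $QYQ^*\in\cQ_s$ for every $u\in A$ and every $Q\in\cP_u$.
\end{lemma}

\begin{proof}
Fix $a\in A$. For $Q\equiv\beta_u(W_a)$, we have
\[
  QYQ^*=\beta_u\alpha_a\beta_{-u}(Y)\in E_1
\]
by Lemma~\ref{lem:clifford}. The map $\alpha_a$ induces a linear map $\overline E_0\to\overline E_1$. Extend it arbitrarily to a linear operator $J$ on $\overline E_1$. Since $B_{-u}=B_u^{p-1}$ preserves $\overline E_0$, the class of $QYQ^*$ is $B_uJB_u^{p-1}\overline Y$.

Let $N\leq\overline E_1$ be the image of the subgroup $\cQ_s\cap E_1$. Then $QYQ^*\in\cQ_s$ if and only if
\begin{equation}\label{eq:condition}
  B_uJB_u^{p-1}\overline Y\in N .
\end{equation}
By~\eqref{eq:normal}, this holds for at least a proportion $1-\eta$ of the $u$. By Lemma~\ref{lem:quadratic}, the map
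\[
  A\longrightarrow\overline E_1/N,\qquad v\longmapsto M_vJM_v^{p-1}\overline Y+N,
\]
therefore vanishes on at least a proportion $1-\eta$ of $A$. It has degree at most $2p$, and $\eta<2^{-2p}$. By~(P3), it vanishes identically. Every $B_u$ equals some $M_v$, so \eqref{eq:condition} holds for all $u$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:basis}}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
Choose a unitary $Y\in\cD'\setminus\cT$ with $\mu(Y)=\mu_*$. It lies in some $\cQ_h$. Multiplying by an element of $\cT$ does not change $S(Y)$, so we may assume that $Y\in\cS$. Then $Y\in E_0$. We claim that $S(Y)=A$.

Suppose that $u\notin S(Y)$, and let $Q\in\cP_u$. By Lemma~\ref{lem:exact}, we have $[Q,Y]\in\cQ_s$ for every $s\in S(Y)$. By Lemma~\ref{lem:clifford},
\[
  Y\in E_0=\beta_u(E_0)\subseteq\cK_u,
\]
so $[Q,Y]\in\cP_u\cap\cD'\subseteq\cQ_u$ as well. Thus $\mu([Q,Y])>\mu_*$, and $[Q,Y]\in\cT$ by~\eqref{eq:max}. Since $Q$ was arbitrary, Lemma~\ref{lem:recognize} gives $Y\in\cQ_u$. This is a contradiction, and the claim follows.

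Consequently, $\bigl(\bigcap_h\cQ_h\bigr)/\cT$ is a nontrivial subgroup of the finite $p$-group $\cQ_0/\cT$. The $p$-group $A$ acts on it by automorphisms, and so fixes a nontrivial element. In other words, there is a Weyl operator $W_a\in\cD'\setminus\cD$ with $\beta_h(W_a)\in\cT W_a$ for every $h$. Then $\cD$ and $W_a$ generate a larger $\beta$-invariant Pauli algebra, contrary to the choice of $\cD$. Hence $\dim\cD=p^n$.
\end{proof}

\section{The inverse theorem for the fifth quantum uniformity measure}

We now combine the preceding sections.

\subsection{Proof of Theorem~\ref{thm:rigid}}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\eta_p$ be the smaller of $\eta/2$ and $\eta(p,4,m_3^2)$, with the constants of Section~6 and Proposition~\ref{prop:mono}. Then Proposition~\ref{prop:basis} applies, and gives a Pauli algebra $\cD$ of dimension $p^n$ normalized by every $U_h$. The Clifford group acts transitively on Lagrangian subspaces, so some Clifford gate $C$ conjugates $\cD$ to the algebra of diagonal matrices. By Observation~\ref{obs:invariance}, we may replace $U$ by $CU$. Then every $U_h$ is monomial.

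For $h\in G$, both $U_h$ and $U_h^*\equiv U_{-h}$ lie in $\Cl3$. Hence $U_h\in\cM_{m_3}$ by Lemma~\ref{lem:monopoly}. Every element of $A$ is a sum of two elements of $G$, so $U_h\in\cM_{m_3^2}$ for all $h$. Proposition~\ref{prop:mono} now gives $U\in\Cl4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show for $k=1,2,3,4$ that every unitary $U$ admits $V\in\Cl k$ with
\[
  d(U,V)^2\leq L_k\,\varepsilon_k(U),
\]
where $L_k$ depends only on $p$. The cases $k\leq3$ are those of~\cite{BBCDH}, and we include them because the argument is the same. For $k=1$, use~\eqref{eq:dist} and~\eqref{eq:q2}.

Let $2\leq k\leq4$ and $\delta:=c_4/8$, so that $\delta<\gamma/8$. We may assume that $\varepsilon_k(U)$ is sufficiently small in terms of $p$. By induction and~\eqref{eq:recursion}, there are gates $R_h\in\Cl{k-1}\subseteq\Cl3$ with
\[
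  \rho=\E_{h\in A}d(U_h,R_h)^2\leq L_{k-1}\varepsilon_k(U).
\]
Define $G$ as in Proposition~\ref{prop:round}. If $h,h',h+h'\in G$, then $d(R_hR_{h'},R_{h+h'})\leq3\delta<c_4$. Thus \eqref{eq:triple} holds by Lemma~\ref{lem:sep}(iii).

Let $V$ be given by Proposition~\ref{prop:round}. For $k\leq3$, the set $\Cl{k-1}$ is a group, and $V\in\Cl k$ by~(b). For $k=4$, part~(a) shows that $V_h\in\Cl3$ for all but a proportion $2\rho/\delta^2\leq\eta_p$ of the $h$. Hence $V\in\Cl4$ by Theorem~\ref{thm:rigid}. In each case, (c) gives the required estimate.
\end{proof}

\subsection{Testing the fourth level}
We use the test associated with the measures in~\cite{BGJ,BBCDH}.

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Choose $h_1,\ldots,h_4\in A$ uniformly at random. Apply $\partial_{h_4}\cdots\partial_{h_1}U$ to one half of a maximally entangled state, and measure whether the state has changed. This uses sixteen queries to $U$ and $U^*$. By~\eqref{eq:positive}, a change is detected with probability $\varepsilon_4(U)$.

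If $V\in\Cl4$, then $\partial_{h_4}\cdots\partial_{h_1}V$ is scalar. Since $d(\partial_hX,\partial_hY)\leq2d(X,Y)$, equation~\eqref{eq:dist} gives $\varepsilon_4(U)\leq256\,d(U,V)^2$. Together with the preceding proof, this yields
\[
  \frac{1-\cF_4(U)}{L_4}\leq\varepsilon_4(U)\leq512\bigl(1-\cF_4(U)\bigr).
\]
Take $K'_p=1024L_4$. The detection probability is then at most $512\epsilon$ in the first case and at least $1024\epsilon$ in the second. By the Chernoff bound, $O(1/\epsilon)$ repetitions distinguish the two cases.
\end{proof}

\begin{remark}
The assumption that $p$ is odd is used only to obtain the law $\star$ and the functional $\xi$ in the proof of Proposition~\ref{prop:basis}. For $p=2$, there is no such functional even on the two-qubit Pauli group, because the Mermin--Peres square excludes a functional that is multiplicative on all commuting pairs. Any proof of Proposition~\ref{prop:basis} for $p=2$ would give Theorems~\ref{thm:main} and~\ref{thm:rigid} for qubits by the arguments of this section. At the next level, a reduction to monomial gates is no longer possible in general, since de Silva and Lautsch~\cite{dSL} have found a fifth-level gate that is not generalized semi-Clifford.
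\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} E.~Aichinger and J.~Moosbauer, \emph{Chevalley--Warning type results on abelian groups}, J. Algebra \textbf{569} (2021).

\bibitem{AKKLR} N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn, and D.~Ron, \emph{Testing Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{51} (2005).

\bibitem{Baer} R.~Baer, \emph{Groups with abelian central quotient group}, Trans. Amer. Math. Soc. \textbf{44} (1938).

\bibitem{BBCDH} Z.~Bao, J.~Bri\"et, D.~Castro-Silva, P.~van Dordrecht, and J.~Helsen, \emph{On Clifford hierarchy testing and near-extremizers of noncommutative uniformity norms}, arXiv:2605.26983.

\bibitem{BS} S.~Beigi and P.~W. Shor, \emph{$\mathcal C_3$, semi-Clifford and generalized semi-Clifford operations}, Quantum Inf. Comput. \textbf{10} (2010).

\bibitem{BGJ} K.~Bu, W.~Gu, and A.~Jaffe, \emph{Quantum higher order Fourier analysis and the Clifford hierarchy}, arXiv:2508.15908.

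\bibitem{CDS} A.~Caranti, F.~Dalla Volta, and M.~Sala, \emph{Abelian regular subgroups of the affine group and radical rings}, Publ. Math. Debrecen \textbf{69} (2006).

\bibitem{dSL} N.~de Silva and O.~Lautsch, \emph{The generalised semi-Clifford conjecture is false}, preprint, 2026.

\bibitem{ET} T.~Eisner and T.~Tao, \emph{Large values of the Gowers--Host--Kra seminorms}, J. Anal. Math. \textbf{117} (2012).

\bibitem{GC} D.~Gottesman and I.~L. Chuang, \emph{Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations}, Nature \textbf{402} (1999).

\bibitem{Gross} D.~Gross, \emph{Hudson's theorem for finite-dimensional quantum systems}, J. Math. Phys. \textbf{47} (2006).

\bibitem{HBDEBH} M.~Hinsche, Z.~Bao, P.~van Dordrecht, J.~Eisert, J.~Bri\"et, and J.~Helsen, \emph{Clifford testing: algorithms and lower bounds}, preprint, 2025.

\bibitem{JU} A.~Jamneshan and B.~\"Unal, \emph{The Weyl-orbit embedding and a representation-theoretic characterization of the Clifford hierarchy}, arXiv:2606.16862.

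\bibitem{Leibman} A.~Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. \textbf{129} (2002).

\bibitem{Low} R.~A. Low, \emph{Learning and testing algorithms for the Clifford group}, Phys. Rev. A \textbf{80} (2009).

\bibitem{MSD} M.~Marcus, S.~Subramanian, and M.~Dall'Agnol, \emph{The generalized semi-Clifford conjecture holds at level 4}, arXiv:2609.38751.

\bibitem{TZ} T.~Tao and T.~Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012).

\bibitem{Unal} B.~\"Unal, \emph{Norm properties of quantum uniformity measures}, arXiv:2610.17454.

\bibitem{ZCC} B.~Zeng, X.~Chen, and I.~L. Chuang, \emph{Semi-Clifford operations, structure of $\mathcal C_k$ hierarchy, and gate complexity for fault-tolerant quantum computation}, Phys. Rev. A \textbf{77} (2008).

\end{thebibliography}

\end{document}
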